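\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rlt}{\rho_{<}}
\newcommand{\exlt}{\operatorname{ex}_{<}}
\newcommand{\E}{\mathbb E}

\title{Sliding-window hosts and the relative Tur\'an density\\ of ordered triangle-tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered graph $Q_{2,b}$ is a triangle followed by a monotone path with $b$ edges that starts at its last vertex. We give a short proof of the known identity
\[
\rlt(Q_{2,b})=\frac12\qquad(b\ge1)
\]
for its relative Tur\'an density. Earlier proofs pass through random host graphs and Szemer\'edi's regularity lemma. We work directly in an explicit host, whose vertices are words and whose edges change the letters inside a sliding window. The proof needs only Mantel's theorem and the orthogonality of one family of functions.
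\end{abstract}

\section{Introduction}

Given ordered graphs $F$ and $G$, write $\exlt(G,F)$ for the largest number of edges in a subgraph of $G$ with no order-preserving copy of $F$. The relative Tur\'an density of $F$ is defined by
\[
\rlt(F)=\inf_{G:\,e(G)>0}\frac{\exlt(G,F)}{e(G)}.
\]
To bound it from above, one must find a host $G$ from which many edges have to be deleted.

For complete hosts, the limiting ratio was found by Pach and Tardos~\cite{PT06}. Reiher, R\"odl, Sales and Schacht~\cite{RRSS25} defined $\rlt$ and showed that other hosts can do much better. They computed $\rlt$ for monotone paths, using a multiscale quasirandom graph of Arman, R\"odl and Sales~\cite{ARS22}. King, Lidick\'y, Ouyang, Pfender, Wang and Xiang~\cite{KLOPWX25} then studied a family $Q_{a,b}$ of monotone paths with one chord, and obtained $1/2\le\rlt(Q_{2,2})\le2/3$.

We consider the case $a=2$. The graph $Q_{2,b}$ has vertices $1<2<\cdots<b+3$, and its edges are $\{1,3\}$ and all pairs $\{i,i+1\}$. The following result is the main theorem of Chen~\cite{Chen26}.

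\begin{theorem}[Main theorem]\label{thm:main}
The identity $\rlt(Q_{2,b})=1/2$ holds for all integers $b\ge1$.
\end{theorem}

We know of two earlier proofs. Chen's starts from the rich-level reduction of Illingworth, Ranganathan, Versteegen and Williams, which is proved by applying the regularity lemma inside a random host (see~\cite[Sections 2 and 3]{BGIJRVW}). It then needs three smoothing estimates, one of which rests on a cut-domination theorem for ultrametric weights. The other proof is due to Brada\v{c}, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen and Williams~\cite{BGIJRVW}. They express $\rlt(F)$, for every $F$, as a supremum of digraph Lagrangians, and deduce the value of every $\rlt(Q_{a,b})$. Their formula is far more general than Theorem~\ref{thm:main}. Its proof uses the same regularity reduction, followed by two further reductions, to interval-dense graphs and then to digraphs.

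The proof below uses none of these reductions. We write down a host and count.

\begin{theorem}[Explicit host bound]\label{thm:host}
Let $k\ge2$, and let $G_k$ be the ordered graph of Definition~\ref{def:host}. For all $b\ge1$,
\[
\frac{\exlt(G_k,Q_{2,b})}{e(G_k)}\le\frac12+\frac1{2(k-1)}+\frac{2b}{\sqrt k}.
\]
\end{theorem}

The host has two properties, each valid up to an error $o(e(G_k))$. First, half of the edges between any two disjoint vertex sets go in each direction. Second, a triangle-free subgraph on any vertex set keeps at most half of the edges there. A $Q_{2,b}$-free graph splits into a triangle-free piece and $b$ one-directional pieces, so these two properties give the bound.

Several ideas come from earlier work. Isolating the vertices that start a tail, and treating them with a Mantel-type bound, is Chen's strategy~\cite{Chen26}. Ranking vertices by longest monotone paths, giving many scales equal weight, and bounding the total squared change of density across the scales all appear in~\cite{RRSS25,Chen26}, following~\cite{ARS22}. Acyclic digraphs with nearly balanced cuts were constructed by Charikar, Makarychev and Makarychev~\cite{CMM07}, and Guruswami, Manokaran and Raghavendra~\cite{GMR08} applied them to bounded rankings. Assembling an acyclic digraph from cliques, in order to keep its cuts small, goes back to Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott~\cite{ABGLS07}. Our contribution is the sliding-window host. It is unweighted and deterministic, and both properties can be checked in it by a short calculation.

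\subsection*{Organization}

The host is defined in Section~\ref{sec:prelim}, and the splitting of a $Q_{2,b}$-free graph is in Section~\ref{sec:split}. The two properties of the host are proved in Sections~\ref{sec:smoothing} and~\ref{sec:mantel}. Section~\ref{sec:proof} adds up the estimates.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. An edge $xy$ with $x<y$ is said to go \emph{from $x$ to $y$}. A path is \emph{monotone} if its vertices increase. We quote one classical result.

\begin{theorem}[Mantel~\cite{Mantel07}]\label{thm:mantel}
A triangle-free graph on $t$ vertices has at most $t^2/4$ edges.
\end{theorem}

\begin{definition}[Sliding-window host]\label{def:host}
Fix $k\ge2$, and order the set of words $V=[k]^{2k}$ lexicographically. For $\ell\in[k]$, a \emph{block of level $\ell$} is a set of words obtained by fixing all coordinates outside the window
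\[
\{\ell,\ell+1,\dots,\ell+k\}
\]
and letting those inside vary freely. Such a block $B$ has $k$ \emph{parts}
\[
B_i=\{x\in B:x_\ell=i\}\qquad(i\in[k]),
\]
each of size $m=k^k$. Let $K_B$ be the complete $k$-partite graph with these parts. The host $G_k$ is the union of the graphs $K_B$ over all blocks of all $k$ levels.
\end{definition}

The blocks of any one level partition $V$, and all levels have the same number of blocks. The ends of an edge of $K_B$ first differ in coordinate $\ell$, the level of $B$. This has two consequences. The edges of $K_B$ go from $B_i$ to $B_j$ with $i<j$. Also, an edge determines its level and hence its block. Thus
\begin{equation}\label{eq:blocks}
\text{the graphs $K_B$ partition the edges of $G_k$, and each has $e(K_B)=\tbinom k2m^2$ edges.}
\end{equation}

For $X\subseteq V$, let $e(X)$ count the edges of $G_k$ inside $X$. For disjoint $X,Y\subseteq V$, let $\vec e(X,Y)$ count the edges of $G_k$ from $X$ to $Y$, and put $e(X,Y)=\vec e(X,Y)+\vec e(Y,X)$.

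\section{\texorpdfstring{The rank split for $Q_{2,b}$}{The rank split for Q2b}}\label{sec:split}

In an ordered graph $H$, the \emph{rank} $r(v)$ of a vertex $v$ is the number of edges in a longest monotone path starting at $v$. Put
\[
R_j=\{v:r(v)=j\},\qquad T_j=\{v:r(v)\ge j\}.
\]

\begin{lemma}[Rank split]\label{lem:split}
If $H$ is $Q_{2,b}$-free, then:
\begin{enumerate}[label=(\roman*)]
\item $H[T_b]$ is triangle-free;
\item every edge of $H$ not inside $T_b$ goes from $T_{j+1}$ to $R_j$ for some $0\le j<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last vertex of a triangle in $H[T_b]$ would start a monotone path with $b$ edges, giving a copy of $Q_{2,b}$. This is (i). An edge from $x$ to $y$ forces $r(x)\ge r(y)+1$. If $r(y)\ge b$, the edge lies inside $T_b$. Otherwise (ii) holds with $j=r(y)$.
\end{proof}

\section{Window smoothing}\label{sec:smoothing}

Any set of words is spread almost evenly over the parts of a typical block. To state this, let $S\subseteq V$, let $B$ be a block, and put
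\[
s_i=\frac{|S\cap B_i|}{m},\qquad
\bar s=\frac1k\sum_{i=1}^k s_i,\qquad
\Delta_S(B)=\frac1k\sum_{i=1}^k|s_i-\bar s|.
\]

\begin{lemma}[Window smoothing]\label{lem:smoothing}
For every $S\subseteq V$, the average of $\Delta_S(B)$ over all blocks $B$ is at most $1/\sqrt k$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of $S$, and let $\E$ denote the average over $V$. For $\ell\in[k]$, define $g_\ell:V\to\mathbb R$ block by block: on the part $B_i$ of a level-$\ell$ block $B$, it takes the value $s_i-\bar s$. Then:
\begin{enumerate}[label=(\alph*)]
\item $g_\ell(x)$ does not depend on $x_{\ell+1},\dots,x_{\ell+k}$;
\item $g_\ell(x)$ sums to zero when $x_\ell$ runs through $[k]$ and the other coordinates are fixed.
\end{enumerate}
If $1\le\ell<\ell'\le k$, then $g_\ell$ does not depend on $x_{\ell'}$ by (a), while $g_{\ell'}$ sums to zero over $x_{\ell'}$ by (b). Hence $\E[g_\ell g_{\ell'}]=0$. Moreover $\E[fg_\ell]=\E[g_\ell^2]$, because on each level-$\ell$ block the average of $fg_\ell$ is
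\[
\frac1k\sum_i s_i(s_i-\bar s)=\frac1k\sum_i(s_i-\bar s)^2.
\]
Expanding a square now gives Bessel's inequality:
\[
0\le\E\Bigl[\Bigl(f-\sum_{\ell=1}^kg_\ell\Bigr)^2\Bigr]
=\E[f^2]-\sum_{\ell=1}^k\E[g_\ell^2]
\le1-\sum_{\ell=1}^k\E[g_\ell^2].
\]
The average of $\Delta_S(B)$ over the blocks of level $\ell$ is $\E|g_\ell|$. By Cauchy--Schwarz, its average over all blocks is therefore
\[
\frac1k\sum_{\ell=1}^k\E|g_\ell|
\le\Bigl(\frac1k\sum_{\ell=1}^k\E[g_\ell^2]\Bigr)^{1/2}
\le\frac1{\sqrt k}.\qedhere
\]
\end{proof}

\begin{proposition}[Balanced directions]\label{prop:balance}
For all disjoint $X,Y\subseteq V$,
\[
\vec e(X,Y)\le\frac12e(X,Y)+\frac2{\sqrt k}\,e(G_k).
\]
\end{proposition}

\begin{proof}
Fix a block $B$. Put $p_i=|X\cap B_i|/m$ and $q_i=|Y\cap B_i|/m$, and let $\bar p,\bar q$ be their averages over $i$. These numbers lie in $[0,1]$, so $|p_iq_j-\bar p\bar q|\le|p_i-\bar p|+|q_j-\bar q|$. The contribution of $K_B$ to $\vec e(X,Y)-\vec e(Y,X)$ is thus
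\[
m^2\sum_{i<j}(p_iq_j-p_jq_i)
\le m^2\sum_{i\ne j}|p_iq_j-\bar p\bar q|
\le m^2k(k-1)\bigl(\Delta_X(B)+\Delta_Y(B)\bigr).
\]
Here $m^2k(k-1)=2e(K_B)$. Summing over all blocks, by \eqref{eq:blocks} and Lemma~\ref{lem:smoothing},
\[
\vec e(X,Y)-\vec e(Y,X)\le\frac4{\sqrt k}\,e(G_k).
\]
Add $e(X,Y)$ to both sides and divide by $2$.
\end{proof}

\section{Blockwise Mantel bound}\label{sec:mantel}

\begin{proposition}[Triangle-free subgraphs]\label{prop:mantel}
If $T\subseteq V$ and $H\subseteq G_k[T]$ is triangle-free, then
\[
e(H)\le\frac12e(T)+\frac1{2(k-1)}\,e(G_k).
\]
\end{proposition}

\begin{proof}
Fix a block $B$ and put $t_i=|T\cap B_i|\le m$. By Theorem~\ref{thm:mantel}, the number of edges of $H$ in $K_B$ is at most
\[
\frac14\Bigl(\sum_it_i\Bigr)^2
\le\frac12\sum_{i<j}t_it_j+\frac{km^2}4
=\frac12\sum_{i<j}t_it_j+\frac{e(K_B)}{2(k-1)}.
\]
The sum $\sum_{i<j}t_it_j$ counts the edges of $K_B$ inside $T$. Sum over all blocks, using \eqref{eq:blocks}.
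\end{proof}

\section{Proof of the exact value}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Let $H$ be a $Q_{2,b}$-free spanning subgraph of $G_k$, and define $R_j$ and $T_j$ from the ranks in $H$. Lemma~\ref{lem:split} and Propositions~\ref{prop:balance} and~\ref{prop:mantel} give
\begin{align*}
e(H)&\le e(H[T_b])+\sum_{j=0}^{b-1}\vec e(T_{j+1},R_j)\\
&\le\frac12\Bigl(e(T_b)+\sum_{j=0}^{b-1}e(T_{j+1},R_j)\Bigr)
+\Bigl(\frac1{2(k-1)}+\frac{2b}{\sqrt k}\Bigr)e(G_k).
\end{align*}
No edge of $G_k$ is counted twice in the first bracket, since the smaller rank of its two ends decides which term can count it. That bracket is therefore at most $e(G_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Letting $k\to\infty$ in Theorem~\ref{thm:host} shows that $\rlt(Q_{2,b})\le1/2$. For the reverse inequality, take any ordered graph $G$. A uniformly random bipartition of its vertices cuts half of the edges in expectation, so $G$ has a bipartite subgraph with at least $e(G)/2$ edges. This subgraph has no triangle, and hence no copy of $Q_{2,b}$.
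\end{proof}

\section{Concluding remarks}

The simplification comes from the windows. They have equal length, so all levels carry the same number of edges. The earlier hosts achieve this by random sparsification, and the regularity lemma is then used to return to a dense graph. Each window also contains the first coordinate of every later window, which makes the functions $g_\ell$ orthogonal. Finally, an alphabet of size $k$ makes each block almost complete. In a binary host the edges of a single level form a bipartite graph, so Mantel's theorem has to be replaced by an inequality involving many levels at once. In $G_k$ it applies to each block as it stands.

\begin{thebibliography}{99}

\bibitem{ABGLS07}
N.~Alon, B.~Bollob\'as, A.~Gy\'arf\'as, J.~Lehel and A.~Scott,
Maximum directed cuts in acyclic digraphs,
\emph{J. Graph Theory} 55 (2007), 1--13.

\bibitem{ARS22}
A.~Arman, V.~R\"odl and M.~Sales,
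Independent sets in subgraphs of the shift graph,
\emph{Electron. J. Combin.} 29 (2022).

\bibitem{BGIJRVW}
D.~Brada\v{c}, L.~Gishboliner, F.~Illingworth, O.~Janzer, A.~Ranganathan, L.~Versteegen and E.~Williams,
Palettes determine relative Tur\'an densities for ordered graphs,
arXiv:2511.21571.

\bibitem{CMM07}
M.~Charikar, K.~Makarychev and Y.~Makarychev,
On the advantage over random for maximum acyclic subgraph,
\emph{Proc. 48th IEEE FOCS} (2007); ECCC TR07-104.

\bibitem{Chen26}
S.~Chen,
Binary smoothing and relative Tur\'an densities of ordered triangle-tails,
arXiv:2607.28697.

\bibitem{GMR08}
V.~Guruswami, R.~Manokaran and P.~Raghavendra,
Beating the random ordering is hard: inapproximability of maximum acyclic subgraph,
\emph{Proc. 49th IEEE FOCS} (2008).

\bibitem{KLOPWX25}
D.~King, B.~Lidick\'y, M.~Ouyang, F.~Pfender, R.~Wang and Z.~Xiang,
On relative ordered Tur\'an density,
arXiv:2508.05515.

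\bibitem{Mantel07}
W.~Mantel,
Problem 28,
\emph{Wiskundige Opgaven} 10 (1907), 60--61.

\bibitem{PT06}
J.~Pach and G.~Tardos,
Forbidden paths and cycles in ordered graphs and matrices,
\emph{Israel J. Math.} 155 (2006), 359--380.

\bibitem{RRSS25}
C.~Reiher, V.~R\"odl, M.~Sales and M.~Schacht,
Relative Tur\'an densities of ordered graphs,
arXiv:2501.06853.

\end{thebibliography}

\end{document}
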